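\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The structure of simple graphs with no strong $K_{3,3}$ immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wagner described the graphs with no $K_{3,3}$ minor, and DeVos and Malekian described those with no weak $K_{3,3}$ immersion. Between these two classes lie the graphs with no strong $K_{3,3}$ immersion.

We determine exactly which simple, 3-edge-connected and internally 4-edge-connected graphs belong to this intermediate class. They are the planar cubic graphs, and the graphs assembled along 4-edge-cuts from five explicit types of pieces, each with at most twelve vertices. The assembly can branch like a tree, which is impossible for weak immersion. The proof uses no computer. When parallel edges are allowed, we show that such a graph is planar and cubic or has branch-width at most four, and this bound is sharp.
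\end{abstract}

\section{Introduction}

All graphs here are finite and loopless, and they may have parallel edges unless they are called simple. The model for exact results on excluding $K_{3,3}$ is the following classical theorem.

\begin{theorem}[Wagner \cite{wagner}]
\label{wagner}
A simple $3$-connected graph has no $K_{3,3}$ minor if and only if it is planar or is $K_5$.
\end{theorem}

An \emph{immersion} of $H$ in $G$ maps the vertices of $H$ to distinct vertices of $G$, called \emph{terminals}, and the edges of $H$ to edge-disjoint paths joining the corresponding terminals. It is \emph{strong} if none of these paths passes through a terminal, and we say \emph{weak} when this is not required. A $K_{3,3}$ minor yields a subdivision of $K_{3,3}$, and hence a strong immersion. For brevity, we call a graph \emph{free} if it has no strong $K_{3,3}$ immersion.

For a graph $G=(V,E)$ and $X\subseteq V$, let $\delta(X)$ be the set of edges leaving $X$, and let $d(X)=|\delta(X)|$. We write $e(X,Y)$ for the number of edges between $X$ and $Y$, and $G.X$ for the graph in which $X$ is identified to one vertex. We call $G$ \emph{well-connected} if it is 3-edge-connected and internally 4-edge-connected; the latter means that $d(X)\ge4$ whenever $|X|,|V\setminus X|\ge2$.

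Giannopoulou, Kami\'nski and Thilikos \cite{gkt} showed that a well-connected graph with no weak $K_{3,3}$ or $K_5$ immersion is planar and cubic or has branch-width at most 10. DeVos and Malekian then found the exact structure for $K_{3,3}$, and Dvo\v{r}\'ak and Hru\v{s}ka \cite{dh} gave an independent proof. Both of these proofs rely on a computer search.

\begin{theorem}[DeVos and Malekian \cite{dm}]
\label{dm}
Let $G$ be a well-connected graph with $n\ge6$ vertices which is not a planar cubic graph.
\begin{enumerate}[label=(\arabic*)]
\item Suppose that $n\ge9$ and that no three vertices of degree four induce a path with both edges doubled. Then $G$ has no weak $K_{3,3}$ immersion if and only if its vertices can be ordered so that $d(\{v_1,\ldots,v_i\})=4$ for $3\le i\le n-3$.
\item If $G$ has no weak $K_{3,3}$ immersion, then it is the Octahedron or has branch-width at most three.
\end{enumerate}
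\end{theorem}

This theorem gives no information about graphs which contain $K_{3,3}$ weakly but not strongly. For strong immersion there are rough structure theorems, due to Marx and Wollan \cite{mw} and to Dvo\v{r}\'ak and Wollan \cite{dw}, but we know of no exact result for $K_{3,3}$. Our main theorem supplies one for simple graphs. It uses a single operation, which adapts the special 4-join of \cite{dh} to simple graphs.

\begin{definition}
A \emph{cap} of a simple well-connected graph is a set $X$ with $d(X)=4$ and $2\le|X|\le3$. Thus a cap is a pair of adjacent vertices of degree three, or a triangle whose vertices have degrees $3,3,4$.

Let $G_1,G_2$ be disjoint simple well-connected graphs with at least six vertices each, and let $T_i$ be a triangular cap of $G_i$. Delete $T_1$ and $T_2$, and join the four loose edges of $G_1$ bijectively to the four loose edges of $G_2$. If the result is simple, we call it a \emph{cap-sum} of $G_1$ and $G_2$.
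\end{definition}

The pieces from which our graphs are built are listed in Section \ref{sec-main}. Without that list, the result reads as follows.

\begin{theorem}
\label{intro-main}
A simple well-connected graph $G$ has no strong $K_{3,3}$ immersion if and only if
\begin{itemize}
\item $G$ is planar and cubic, or
\item $G$ can be built by cap-sums from simple well-connected free graphs with at most twelve vertices.
\end{itemize}
\end{theorem}

This class is much richer than the one in Theorem \ref{dm}(1). Some pieces have three caps, so the second outcome includes graphs of arbitrarily large path-width (Corollary \ref{pathwidth}).

We do not obtain an exact description when parallel edges are present. In that setting we prove the following counterpart of Theorem \ref{dm}(2), in which the Octahedron shows that four cannot be lowered.

\begin{theorem}
\label{intro-bw}
A well-connected graph with no strong $K_{3,3}$ immersion is planar and cubic, or has branch-width at most four.
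\end{theorem}

From \cite{dm} we take the idea of assembling $K_{3,3}$ from a rooted wheel on one side of a 4-edge-cut and a two-terminal configuration on the other. The term ``span'' for the latter, and the use of a closed trail through the neighbours of a vertex, appear in \cite{dh}. The main difference here is that we work with cuts containing vertices as well as edges. This lets us avoid any enumeration of small graphs, and the proof of Theorem \ref{intro-main} does not use Theorem \ref{dm}.

Section \ref{sec-rooted} finds the small rooted configurations that we need. Section \ref{sec-main} contains the full structure theorem, its proof and consequences, and the proof of Theorem \ref{intro-bw}.

\section{Finding spans and wheels}
\label{sec-rooted}

Throughout this section, $G=(V,E)$ is a simple well-connected graph with no $K_{3,3}$ minor. We write $X+v$ and $X-v$ for adding and removing a vertex, and $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. A \emph{$2$-cut} is a pair of vertices whose deletion disconnects $G$. The vertex sets of the resulting components are its \emph{lobes}.

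\begin{definition}
A \emph{comb} consists of a trail called the \emph{spine}, some vertices called \emph{terminals}, and for each terminal a nontrivial trail starting there, called its \emph{tooth}. These trails are edge-disjoint. The spine passes through each terminal once, and a terminal occurs nowhere else except at the start of its own tooth. We specify an end of a trail by naming its last vertex or its last edge.
\begin{itemize}
\item A \emph{$v$-comb} is a comb whose teeth all end at the vertex $v$.
\item A \emph{wheel} is a comb with a closed spine and four teeth. Its \emph{ends} are those of its teeth.
\item A \emph{span} $(w,x\mid y,z)$ is a comb with two teeth whose spine runs from $w$ to $z$, and whose teeth, in this order, end at $x$ and $y$. So one terminal is linked to $w,x$, the other is linked to $y,z$, and the two are linked to each other.
\end{itemize}
A comb \emph{lies in} $A\subseteq V$ if its terminals are in $A$ and each of its edges has an end in $A$.
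\end{definition}

In the next observation, the combs in each item are assumed to share no edges other than common ends, and to avoid one another's terminals.

\begin{observation}
\label{build}
Each of the following gives a strong immersion of $K_{3,3}$.
\begin{enumerate}[label=(\alph*)]
\item A $v$-comb with a closed spine and six teeth.
\item A wheel with ends $w,x,y,z$ in this cyclic order, and a span $(w,y\mid x,z)$.
\item Spans $(a,x\mid a,y)$, $(b,x\mid b,y)$ and $(a,b\mid a,b)$, where $a,b$ are vertices.
\item Three spans, each of the form $(a,a\mid a,b)$, $(a,b\mid a,b)$ or $(a,b\mid b,b)$, which together have an even number of ends at $a$.
\item A wheel with ends $v,v,x,y$ in any order, and a $v$-comb with two teeth and spine from $x$ to $y$, provided that none of the trails passes through $v$.
\end{enumerate}
\end{observation}

\begin{proof}
Trails may be shortened to paths. For (a), join opposite teeth at $v$. Part (b) is immediate. In (c) and (d), the terminals of the $i$th span can be named $s_i,t_i$, and the ends paired up, so that $s_i$ is linked to $t_j$ for all $i\ne j$. In (e), if the two teeth ending at $v$ are consecutive, use (b). Otherwise take as terminals those of the wheel, the vertex $v$, and one terminal of the $v$-comb.
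\end{proof}

Spines will come from the following lemma. Its first part is a standard argument in the spirit of Watkins and Mesner \cite{wm}.

\begin{lemma}
\label{tour}
\mbox{}
\begin{enumerate}[label=(\arabic*)]
\item If $H$ is a $2$-connected subgraph of $G$ and $R$ is a connected subgraph disjoint from $H$, then some cycle of $H$ contains every vertex of $H$ with a neighbour in $R$.
\item Suppose that $G$ is $2$-connected, $G[K]$ is $2$-edge-connected, and $G-K$ is nonempty and connected. Then $G[K]$ has a closed trail which contains every vertex with a neighbour outside $K$, and which repeats only cut-vertices of $G[K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $T$ be the set of vertices in question, and choose a cycle $C$ of $H$ containing as many of them as possible. Suppose $t\in T$ is not on $C$. Take two paths of $H$ from $t$ to $C$, disjoint except at $t$. Their ends divide $C$ into two arcs, and by the choice of $C$ each arc has an internal vertex in $T$. Together with $R$ this gives a $K_{3,3}$ minor.

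For (2), let $L$ be a block of $G[K]$. Each component of $G[K]-V(L)$ has just one neighbour in $L$, and so has a neighbour outside $K$. Hence $G-V(L)$ is connected. By (1), some cycle of $L$ contains all vertices of $L$ with a neighbour outside $L$. Take an Euler tour of the union of these cycles.
\end{proof}

We call the trail in (2) a \emph{tour} of $G[K]$. A \emph{pocket} is a nonempty set $S$ with $|N(S)|\le2$. Since $G$ is simple, every pocket has at least two vertices.

\begin{lemma}
\label{pocket}
Let $S$ be a minimal pocket, and let $P_1,\ldots,P_4$ be edge-disjoint nontrivial paths, each having exactly its first vertex in $S$. For at least two of the three ways to pair up their last ends, there is a span with this pairing whose terminals are in $S$, and which uses only edges of the paths and edges incident with $S$.
\end{lemma}

\begin{proof}
By minimality $G[S]$ is connected, $N(S)$ consists of two vertices $s,t$, and each of them has at least two neighbours in $S$. Moreover $G[S+t]$ is 2-connected, since a cut-vertex together with $s$ would cut off a smaller pocket. Likewise $G[S+s]$ is 2-connected. Let $k$ of the four paths have $s$ as their second vertex, where we may assume $k\ge2$. Delete the first edge of each path.

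Suppose $k=2$. There are two internally disjoint $s$--$t$ paths through $S$, and a shortest path of $G[S]$ between their interiors completes a span $(s,t\mid s,t)$. This extends along the four paths to give two pairings.

Suppose $k\ge3$. By Lemma \ref{tour}(1), some cycle of $G[S+t]$ contains all neighbours of $s$ in $S$. So some path of $G[S+t]$ starting at $t$ contains them all, say in the order $y_1,y_2,\ldots$. If $k=3$, the terminals $y_1,y_2$ give a span $(t,s\mid s,s)$. If $k=4$, the terminals $y_2,y_3$ give a span $(s,s\mid s,s)$. Either span extends to give all three pairings.
\end{proof}

\begin{lemma}
\label{span}
Let $a,b$ be distinct vertices, and let $A\subseteq V\setminus\{a,b\}$ be nonempty with $N(A)\subseteq\{a,b\}$.
\begin{enumerate}[label=(\arabic*)]
\item If $e(A,b)=0$, then a span $(a,a\mid a,a)$ lies in $A$. If $e(A,b)=1$, then a span $(a,a\mid a,b)$ lies in $A$.
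\item Let $H$ be $G[A+a+b]$, possibly with the edge $ab$ removed. If $H$ has two edge-disjoint $a$--$b$ paths, then it contains a span $(a,b\mid a,b)$.
\item If $G$ is $2$-connected, $A$ is a lobe of the $2$-cut $\{a,b\}$, and $e(A,a)\ge3$, then a span $(a,a\mid a,b)$ lies in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (3), let $H=G[A+a+b]-ab$. Let $S\subseteq A$ be a minimal pocket. By Lemma \ref{pocket}, it suffices to find four edge-disjoint paths of $H$ from $S$ to the four prescribed ends. By Menger's Theorem, they exist if for every $U$ with $S\subseteq U\subseteq V(H)$, the sum of $d_H(U)$ and the number of prescribed ends in $U$ is at least four. For $U\subseteq A$ this holds because $|S|\ge2$. For the other sets $U$ it follows directly from the hypotheses of (1) and (2).

For (3), if $G[A+b]$ has a cut-edge, apply (1) to the side not containing $b$, and extend the span to $b$. Otherwise take a tour of $G[A+b]$ starting at $b$. If $a$ has three neighbours in $A$ which are not cut-vertices of $G[A+b]$, then the first two of them on the tour are the terminals of the required span.

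So assume that a neighbour $c$ of $a$ is a cut-vertex of $G[A+b]$, and choose $S$ in a component of $G[A+b]-c$ which avoids $b$. The only nontrivial condition is that $d_H(U)\ge3$ when $b\in U$ and $a\notin U$. If $c\notin U$, it holds because there are two paths from $S$ to $c$ and two from $b$ to $c$, all edge-disjoint. If $c\in U$, it holds because of the edge $ca$ and two edge-disjoint paths of $G[A+b]$ from $c$ to two further neighbours of $a$ in $A$.
\end{proof}

Note that every block of $G$ is well-connected, and that a cut-vertex has degree at least four in each block containing it.

\begin{lemma}
\label{wheel}
If $d(r)\ge4$, then $G$ has a wheel with all four ends at $r$.
\end{lemma}

\begin{proof}
We use induction on $|V|$, so we may assume that $G$ is 2-connected. If $G-r$ is 2-connected, apply Lemma \ref{tour}(1). If $G-r$ has a cut-edge $f$, then Lemma \ref{span}(1) gives a span $(r,r\mid r,f)$ on each side of it. These form a wheel whose spine passes through $r$.

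Otherwise let $c$ be a cut-vertex of $G-r$. It suffices to find two edge-disjoint spans $(r,c\mid r,c)$ using different lobes of $\{r,c\}$, as they form a wheel whose spine visits $c$ twice. If every lobe has at least two edges to $r$, then Lemma \ref{span}(2) supplies them. So let $A$ be a lobe with $e(A,r)=1$.

If $rc\notin E$, apply induction to the simple graph $G.(A+c)$, and replace its edge $rc$ by a path through $A$. If $rc\in E$, then Lemma \ref{span}(2) applies to $A$ together with the edge $rc$. It also applies to the union of the other lobes without that edge, because $r$ and $c$ both have degree at least four, and so cannot be separated by three edges.
\end{proof}

In any graph, call a set $X$ \emph{sound} if $|X|\ge3$, $d(X)=4$, all vertices of $X$ have degree at least three, and $d(Y)\ge4$ for all $Y\subseteq X$ with $|Y|\ge2$.

\begin{observation}
\label{sound}
A sound set induces a $2$-edge-connected subgraph. A graph whose vertex set is partitioned into two sound sets is well-connected.
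\end{observation}

\begin{proof}
If $Y,Y'$ partition a sound set, then $2e(Y,Y')=d(Y)+d(Y')-4\ge3$. So a cut which divides both sound sets has at least four edges. Any other cut has a side contained in a sound set.
\end{proof}

A set $X$ with $d(X)=4$ is \emph{flexible} if, for each of the three pairings of $\delta(X)$, a span with that pairing lies in $X$. It is easy to check that a triangular cap is flexible.

\begin{lemma}
\label{flex}
Let $d(X)=4$ and $|X|,|V\setminus X|\ge3$. If the edges of $\delta(X)$ have distinct ends in $X$, then they are the ends of a wheel lying in $X$. Otherwise $X$ is flexible.
\end{lemma}

\begin{proof}
In the first case, apply Lemma \ref{wheel} to the simple minor $G.(V\setminus X)$. In the second, let $v\in X$ be incident with at least two edges of $\delta(X)$.

Suppose there is a pocket $S$ with $S\cup N(S)\subseteq X$, and choose it minimal. There are four edge-disjoint paths from $S$ which end with the four edges of $\delta(X)$. The proof of Lemma \ref{pocket} gives all three pairings, unless two of these paths continue from each of the vertices $s,t$ of $N(S)$. In that case, if a path from $s$ meets a path from $t$ in $X$, then exchanging their tails gives the third pairing. If not, we obtain it by using $s$ and $t$ as terminals, linked through $S$.

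Now suppose there is no such pocket. Then $\delta(X)$ has three ends $v,p,q$ in $X$. The graph $G[X-v]$ is connected, as otherwise a component containing at most one of $p,q$ would contain such a pocket. Since $d(X-v)\ge4$, the vertex $v$ has at least two neighbours in $X$. So a vertex other than $v$ separating $v$ from $\{p,q\}$ in $G[X]$ would also yield such a pocket. Hence $G[X]$ has paths from $v$ to $p$ and to $q$ which meet only at $v$. Joining them by a shortest path of $G[X-v]$ gives a subdivision of a triangular cap, so $X$ is flexible.
\end{proof}

\section{Forbidding a strong $K_{3,3}$}
\label{sec-main}

\subsection{Statement of the main theorem}

Let $G=(V,E)$ be simple and well-connected. A \emph{portal} of a cap $X$ is a vertex outside $X$ with at least two neighbours in $X$, so a cap has at most two portals. A \emph{hood} is either a set of at most two vertices, or a cap together with some (possibly none) of its portals.

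A set $X\cup\{a,b,y\}$ is \emph{stiff} if
\begin{itemize}
\item $X$ is a cap, and $a,b$ are nonadjacent portals of $X$, both of degree five, and
\item $y\notin X$ has exactly three neighbours $a,b,z$, where $z$ is adjacent to $a$ or $b$.
\end{itemize}
We call $z$ the \emph{tip} of this set. Here are the families that occur in our theorem.

\begin{description}
\item[Type 0.] $G$ is planar and cubic.
\item[Type 1.] $G$ has at most six vertices and no $K_{3,3}$ subgraph.
\item[Type 2.] $V$ is the union of two hoods and at most one further vertex.
\item[Type 3.] $V$ is partitioned into hoods $S,S'$ and two further vertices, and $e(S,S')\le1$.
\item[Type 4.] $V$ is partitioned into caps $X_1,X_2,X_3$ and two nonadjacent vertices $a,b$. The numbers of edges from $a$ to the three caps are $2,2,1$, and those from $b$ are $2,2,3$ or $2,1,2$.
\item[Type 5.] $V$ is the union of two stiff sets, or the union of a stiff set, its tip, and a hood.
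\end{description}

\begin{theorem}
\label{main}
A simple well-connected graph has no strong $K_{3,3}$ immersion if and only if it has type $0$, or can be built by cap-sums from simple well-connected graphs of types $1$, $2$, $3$, $4$ and $5$.
\end{theorem}

A hood has at most five vertices and a stiff set has at most six. So graphs of types 1--5 have at most twelve vertices, and Theorem \ref{intro-main} follows from Theorem \ref{main} and Lemma \ref{sum} below.

\subsection{Proof of the `if' direction}

In $K_{3,3}$, at least four edges leave any two vertices, and at least five leave any three. After one vertex is deleted, at least three edges still leave any two vertices. After two vertices are deleted, at least two edges do.

\begin{observation}
\label{count}
Fix a strong immersion of $K_{3,3}$ in $G$.
\begin{enumerate}[label=(\arabic*)]
\item A cap contains at most two terminals, and at most one if it has a portal which is a terminal.
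\item A hood contains at most two terminals.
\item A stiff set $X\cup\{a,b,y\}$ contains at most three terminals. If it contains three, then they are $a,b,y$, and its tip is not a terminal.
\end{enumerate}
\end{observation}

\begin{proof}
Part (1) follows from the counts above, since at most two of the edges leaving a cap avoid a given portal. If two portals of a cap are terminals, then a terminal in the cap could be linked only to these two. This gives (2).

Suppose a stiff set $S$ contains at least three terminals. By (2) it contains exactly three, including $y$. Since $d(S)=5$, the immersion uses every edge of $\delta(S)$. If $X$ contains two terminals, then all five edges at the non-terminal $a$ are used, which is impossible by parity. Suppose $X$ contains one terminal, and say $a$ is a terminal. The three used edges at $a$ are $ay$ and two edges of $\delta(S)$, so only two used edges can leave $X$, which is also impossible. Thus the terminals in $S$ are $a,b,y$. The tip forms a triangle of used edges with $y$ and one of $a,b$, so it is not a terminal.
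\end{proof}

\begin{observation}
\label{replace}
Suppose $d(X)=4$, and some strong $K_{3,3}$ immersion has at most two terminals in $X$. If $X$ is replaced by a flexible set attached to the same four edges, then the new graph has a strong $K_{3,3}$ immersion.
\end{observation}

\begin{proof}
The part of the immersion at $X$ is a span, or three paths from one terminal, or at most two paths passing through. Each of these can be found within a span with a suitable pairing.
\end{proof}

\begin{lemma}
\label{sum}
A cap-sum of two free graphs is well-connected and free.
\end{lemma}

\begin{proof}
It is well-connected by Observation \ref{sound}. A strong $K_{3,3}$ immersion would have at most two terminals on one side of the new 4-edge-cut. Replacing that side by a triangular cap would show that one of the summands is not free.
\end{proof}

\begin{proof}[Proof of the `if' direction of Theorem \ref{main}]
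By Lemma \ref{sum}, it is enough to show that each type is free. An immersion of $K_{3,3}$ in a cubic graph is a subdivision, and a strong immersion in a six-vertex graph is a subgraph. This settles types 0 and 1. For the others we use Observation \ref{count}.

Type 2 has room for only five terminals. In type 3, both further vertices must be terminals and each hood must contain two, which requires $e(S,S')\ge2$.

In type 4, if neither $a$ nor $b$ is a terminal, then every cap contains two terminals. So all five edges at $a$ are used, contrary to parity. Each of $a,b$ is a portal of at least two of the caps, and each cap has $a$ or $b$ as a portal. So if one or both of $a,b$ are terminals, there are at most five terminals in all.

In type 5, a stiff set and its tip contain at most three terminals, which settles the second form. In the first form, the stiff sets $S=X\cup\{a,b,y\}$ and $S'$ must contain disjoint triples of terminals. The tip of $S$ is a non-terminal in $S'$, so it lies in the cap of $S'$. Then its neighbour $y$ is a terminal in $S\cap S'$, a contradiction.
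\end{proof}

\subsection{Four edge cuts}

From here to the end of Subsection \ref{finish}, $G=(V,E)$ is a counterexample to the `only if' direction of Theorem \ref{main} with $|V|$ minimum. So $G$ is free and has none of the types. In particular $|V|\ge7$, the results of Section \ref{sec-rooted} apply to $G$, and $G$ is not cubic by Kuratowski's Theorem.

\begin{lemma}
\label{cap}
Suppose that $d(X)=4$ and that $\delta(X)$ is not a matching.
\begin{enumerate}[label=(\arabic*)]
\item If $|X|,|V\setminus X|\ge3$, then each side of $\delta(X)$ is flexible and has a vertex incident with at least two edges of $\delta(X)$.
\item If $|X|\ge2$ and $|V\setminus X|\ge4$, then $X$ is a cap.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), one side is flexible by Lemma \ref{flex}. By Observation \ref{build}(b), the other side contains no wheel with ends $\delta(X)$. Now apply Lemma \ref{flex} to that side. This argument does not use the minimality of $G$.

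For (2), suppose $|X|\ge4$. Form $G_1$ by replacing $V\setminus X$ with a triangular cap, and $G_2$ by doing the same to $X$. By (1) and simplicity, the edges of $\delta(X)$ have at least two distinct ends on each side, so the triangles can be attached to make $G_1$ and $G_2$ simple. They are well-connected by Observation \ref{sound}, and free by Observations \ref{count}(1) and \ref{replace}. They are also smaller than $G$ and not cubic. So both are built by cap-sums from types 1--5, and hence so is $G$, a contradiction.
\end{proof}

\subsection{Deleting a vertex and an edge}

A \emph{hinge} is a partition $(A,v,B)$ of $V$ into a vertex $v$ and sets $A,B$ with $|A|,|B|\ge2$ and $e(A,B)\le2$. If $G-v$ is not 2-edge-connected, then there is a hinge with $e(A,B)\le1$, and by simplicity both $A$ and $B$ have at least three vertices. In this subsection we exclude such hinges.

\begin{lemma}
$G$ is $2$-connected.
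\end{lemma}

\begin{proof}
Suppose $v$ is a cut-vertex, and let $L$ be a block containing it. Lemma \ref{wheel} gives a wheel in $L$ with all ends at $v$. Lemma \ref{span}(1) gives a span $(v,v\mid v,v)$ in a component of $G-v$ disjoint from $L$. This contradicts Observation \ref{build}(b).
\end{proof}

\begin{lemma}
\label{three}
If a $2$-cut $\{a,b\}$ has at least three lobes, then it has exactly three, and $ab\notin E$. Two of the lobes have exactly two edges to each of $a,b$, and the third has exactly one edge to one of $a,b$.
\end{lemma}

\begin{proof}
Call a span $(a,b\mid a,b)$ \emph{even}, and a span $(a,a\mid a,b)$ or $(a,b\mid b,b)$ \emph{odd}. Call a lobe $A$ \emph{full} if $G[A+a+b]-ab$ has two edge-disjoint $a$--$b$ paths. By Lemma \ref{span}, a full lobe contains an even span, and also an odd span if it has at least three edges to $a$ or to $b$. If $A$ is not full, then an edge $f_A$ separates $a$ from $b$ in this graph, and divides $A$ into sets $A_a,A_b$ on the sides of $a,b$. Lemma \ref{span}(1), applied to a nonempty one of these sets, yields an odd span in $A$.

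By Observation \ref{build}(d), whenever we choose such spans in three different lobes, an odd number of them are odd. An $a$--$b$ path avoiding these three lobes would turn an odd span into an even one. So there are exactly three lobes and $ab\notin E$. Moreover, every full lobe has exactly two edges to each of $a,b$, and the number of lobes which are not full is one or three.

If it is three, then the three edges $f_A$ form a cut, so we may assume they form $\delta(b)$. Take a span $(a,a\mid a,b)$ in each lobe, with terminals $s_i$ linked to $a,a$ and $t_i$ linked to $a,b$. We obtain a strong $K_{3,3}$ with sides $\{b,s_1,s_2\}$ and $\{t_1,t_2,t_3\}$.

So just one lobe $A$ is not full. Suppose that $A_a$ and $A_b$ are both nonempty. They contain spans $(a,a\mid a,f_A)$ and $(f_A,b\mid b,b)$. With an $a$--$b$ path through one full lobe, these form a wheel with ends $a,a,b,b$ in this order. The even span in the other full lobe now contradicts Observation \ref{build}(b).
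\end{proof}

\begin{lemma}
\label{onehinge}
Let $(A,v,B)$ be a hinge with a single edge $f$ between $A$ and $B$, let $p$ be the end of $f$ in $A$, and suppose $e(A,v)\ge4$. Then one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $pv\in E$, $d(p)=3$ and $e(A-p,v)=3$;
\item $pv\notin E$, and $A-p$ consists of two lobes of $\{v,p\}$, each with exactly two edges to each of $v,p$.
\end{enumerate}
In both cases, a $v$-comb with three teeth and spine from $f$ to $v$ lies in $A$.
\end{lemma}

\begin{proof}
The last assertion follows from Lemma \ref{span}. In (i), use $p$ and a span in $A-p$. In (ii), let the spine go from $p$ through both terminals of a span $(v,p\mid v,p)$ in one lobe, back to $p$, and on to $v$ through such a span in the other lobe.

We prove the rest by induction on $|A|$. A span $(v,v\mid v,f)$ lies in $B$. So by Observation \ref{build}(a),(b),
\begin{itemize}
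\item[$(*)$] no $v$-comb with four teeth and spine from $f$ to $v$ lies in $A$, and no wheel with ends $f,v,v,v$ lies in $A$.
\end{itemize}
Among the vertices which lie on every path of $G[A]$ from $p$ to $N(v)$, let $c$ be the farthest from $p$. Let $C$ consist of $c$ and, if $c\ne p$, the component of $G[A]-c$ containing $p$. Then $W=A\setminus C$ is a nonempty union of lobes of $\{v,c\}$, and the remaining lobe is $(B\cup C)-c$.

Suppose $W$ contains two lobes. The remaining lobe has at least three edges to $v$, so by Lemma \ref{three} it has just one edge to $c$. Then $c=p$, since otherwise $d(C-c)=2$, and (ii) holds.

So we may assume that $G[W]$ is connected. Then $c$ is in a unique block $L$ of $G[W+c]$. If $L$ is a single edge, the choice of $c$ gives $cv\in E$. Thus $d(C)=3$ and $C=\{p\}$. If $e(W,v)\ge4$, induction gives a comb with three teeth in $W$, and adding the tooth $pv$ contradicts $(*)$. Hence (i) holds.

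Finally suppose that $L$ is 2-connected. Call $x\in V(L)-c$ an \emph{attachment} if it has a neighbour outside $L$. Let $H_x$ be the subgraph induced by $x$, $v$ and the components of $G[W+c]-V(L)$ adjacent to $x$. The graphs $H_x$ are edge-disjoint, each contains an $x$--$v$ path, and together they contain at least three edges at $v$. By Lemma \ref{tour}(1), some cycle $D$ of $L$ contains $c$ and all attachments. Three attachments would give a wheel contradicting $(*)$.

Suppose there is just one attachment $x$. Then $cv\in E$ by the choice of $c$. There are two edge-disjoint $x$--$v$ paths in $H_x$, since otherwise three edges would separate $L$ from $B+v$. Lemma \ref{span}(2) gives spans $(x,v\mid x,v)$ in $H_x$ and $(c,x\mid c,x)$ in $L$. The span in $B$ extends through $C$ and along $vc$ to a span $(v,c\mid v,c)$. This contradicts Observation \ref{build}(c).

So there are two attachments $x,x'$. If $H_x$ has two edge-disjoint $x$--$v$ paths, insert a span $(x,v\mid x,v)$ into $D$ at $x$. With the further terminals $c,x'$, this gives a wheel contradicting $(*)$. Thus $H_x$ has an edge separating $x$ from $v$, and similarly for $H_{x'}$. These two edges and $f$ cannot form a cut, so $cv\in E$. We may assume that $H_x$ has at least two edges at $v$, and then Lemma \ref{span}(1) yields a span $(v,v\mid v,x)$ in $H_x$. Take a spine from $f$ to $c$, along $D$ to $x$ avoiding $x'$, and through this span to $v$. It has the two teeth of the span, the tooth $cv$, and a tooth from $x$ along $D$ to $x'$ and on through $H_{x'}$. This contradicts $(*)$.
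\end{proof}

\begin{lemma}
\label{2ec}
For every $v\in V$, the graph $G-v$ is $2$-edge-connected.
\end{lemma}

\begin{proof}
Otherwise there is a hinge $(A,v,B)$ with $e(A,B)=1$. If $v$ has at least four edges to each side, then Lemma \ref{onehinge} gives a closed $v$-comb with six teeth. So we may assume $e(B,v)=3$. By Lemma \ref{cap}, $B$ is a cap with portal $v$. If $e(A,v)=3$, or if Lemma \ref{onehinge}(i) holds, then $A$ or $A-p$ is a cap, and $G$ has type 2. If Lemma \ref{onehinge}(ii) holds, then both lobes are caps, and $G$ has type 4 with $a=p$ and $b=v$.
\end{proof}

\subsection{Two vertex cuts}

Call a neighbour $u$ of $v$ \emph{plain} if $\{u,v\}$ is not a 2-cut, that is, if $u$ is not a cut-vertex of $G-v$.

\begin{lemma}
\label{plain}
\mbox{}
\begin{enumerate}[label=(\arabic*)]
\item Every vertex has at most five plain neighbours.
\item Every $2$-cut $\{a,b\}$ has exactly two lobes, and one of them is a cap. Each lobe contains a span $(a,b\mid a,b)$ and at least two plain neighbours of each of $a,b$.
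\item Let $(A,v,B)$ be a hinge, with edges $f_1,f_2$ between $A$ and $B$. Then $A$ contains at least two plain neighbours of $v$, and some trail from $f_1$ to $f_2$ through $G[A]$ visits each of them exactly once.
\item If in (3) the set $B$ contains three plain neighbours of $v$, then $A+v$ is a hood. More precisely, either $A$ is a cap, or $v$ has a neighbour $c\in A$ such that $A-c$ is both a cap and a lobe of $\{v,c\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Observation \ref{build}(a), using a tour of $G-v$ as the spine.

By Lemma \ref{2ec}, if $G-v$ has a cut-vertex, then each of its end blocks contains at least two plain neighbours of $v$. Hence each lobe of a 2-cut $\{a,b\}$ contains two plain neighbours of each of $a,b$. It contains a span $(a,b\mid a,b)$ by Lemma \ref{span}(2), and there are just two lobes by Lemma \ref{three}.

By (1), the graph $G-v$ has at most two end blocks, so its blocks form a chain. Let $L$ be an inner block, with cut-vertices $c,c'$. If $L$ contained no plain neighbour of $v$, we would have disjoint lobes of $\{v,c\}$, $\{c,c'\}$ and $\{c',v\}$, contrary to Observation \ref{build}(c). Therefore
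\begin{equation}
\label{inner}
\text{every inner block of $G-v$ contains a plain neighbour of $v$.}
\end{equation}

Let $A,B$ be the lobes of $\{a,b\}$. By \eqref{inner}, a lobe with at least three edges to $a$ contains three plain neighbours of $a$. So each of $a,b$ has exactly two edges to some lobe. If one lobe serves for both, it is a cap by Lemma \ref{cap}. Otherwise we may assume $e(a,A),e(b,B)\ge3$ and $e(a,B)=e(b,A)=2$. Lemma \ref{cap}, applied to $A+a$, shows that $ab\in E$. A tour of $G[A+b]$ from $b$ meets plain neighbours $s_1,s_2,s_3$ of $a$ in this order, and a tour of $G[B+a]$ from $a$ meets plain neighbours $t_1,t_2,t_3$ of $b$. Link $s_2$ to $t_2$ along $ab$. Link $s_1$ to $t_1$ and $s_3$ to $t_3$ through $a$, and $s_1$ to $t_3$ and $s_3$ to $t_1$ through $b$. This gives a strong $K_{3,3}$, and (2) is proved.

In (3), $G[B]$ is connected by Lemma \ref{2ec}, and $v$ has at least two neighbours in $A$. If such a neighbour $c$ is not plain, then a lobe of $\{v,c\}$ lies in $A$. In either case $A$ contains two plain neighbours of $v$, and so does $B$. A tour of $G-v$ therefore uses $f_1$ and $f_2$, and contains the required trail.

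In (4), $v$ has exactly two plain neighbours in $A$. If it has no other neighbour there, then $A$ is a cap. Otherwise let $c$ be another one. The lobe of $\{v,c\}$ containing $B$ has at least three edges to $v$, so the other lobe $A_0\subseteq A$ is a cap, and it contains both plain neighbours. There is no second such vertex $c'$, as its cap would contain $A_0+c$ and so have three edges to $v$. Hence $A_1=A\setminus(A_0+c)$ has no edge to $v$.

Suppose $A_1\ne\emptyset$. Since $G-c$ and $G-v$ are 2-edge-connected, $f_1$ and $f_2$ both meet $A_1$, and $|A_1|\ge2$. So $A_1$ is a side of a hinge at $c$. By (2) and (3), there are spans $(c,f_1\mid c,f_2)$ in $A_1$, $(v,f_1\mid v,f_2)$ in $B$, and $(v,c\mid v,c)$ in $A_0$. This contradicts Observation \ref{build}(c).
\end{proof}

\begin{lemma}
\label{disjoint}
No vertex is in two different $2$-cuts.
\end{lemma}

\begin{proof}
Suppose $\{a,b\}$ and $\{a,c\}$ are different 2-cuts. By \eqref{inner} and Lemma \ref{plain}, the graph $G-a$ has exactly three blocks $G[B+b]$, $M$ and $G[C+c]$, where $B,C$ are caps and $Y=V(M)\setminus\{b,c\}$ contains exactly one neighbour $y$ of $a$. We have $|Y|\ge2$, as $G$ does not have type 2. By Observation \ref{build}(c),
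\begin{itemize}
\item[$(*)$] no span $(b,c\mid b,c)$ with terminals in $Y$ avoids $B\cup C$.
\end{itemize}
In particular $Y$ contains no lobe of $\{b,c\}$, so $G[Y]$ is connected.

The blocks of $M'=M-bc$ form a chain from $b$ to $c$. If $M'$ is 2-connected, then two internally disjoint $b$--$c$ paths, joined within $G[Y]$, contradict $(*)$. Suppose $M'$ has several blocks but no cut-edge. In some block, $y$ is not among the vertices other than the two ends of that block. Lemma \ref{span}(2) gives a span there, and it extends through the other blocks to contradict $(*)$.

So $M'$ has a cut-edge $f$, and by symmetry we may assume that $y$ is on the same side of $f$ as $c$. Since $G-b$ is 2-edge-connected, the other side is $\{b\}$. Thus $f$ is the only edge from $b$ to $Y$, and $bc\in E$. Now $Y$ is a side of a hinge at $c$, so it contains a span $(c,a\mid c,b)$. If $ab$ or $ac$ were an edge, we could extend the end at $a$ to $b$, along $ab$ or along $ac,cb$, contradicting $(*)$. As $a$ was arbitrary, we have shown that a vertex in two 2-cuts is adjacent to neither of its partners.

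The vertex $c$ has three plain neighbours outside $Y$, namely $b$ and two in $C$, so Lemma \ref{plain}(4) applies to $Y$. In its second outcome, $c$ would be in two 2-cuts and adjacent to a partner. Hence $Y$ is a cap. Also $d(B+b)=4$, so $B+b$ is a cap. Then $G$ has type 4, with caps $C,B+b,Y$ and vertices $a,c$, a contradiction.
\end{proof}

The next lemma deals with cuts consisting of two vertices and an edge.

\begin{lemma}
\label{pair}
Let $V$ be partitioned into $U$, $\{p,q\}$ and $R$, where $G[U]$ and $G[R]$ are connected. Suppose there is a single edge $f$ between $U$ and $R$, with end $w\in U$. Suppose that each of $p,q$ is in no $2$-cut, has a neighbour in $R$, and has at least two neighbours in $U$. Then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item After possibly exchanging $p$ and $q$, some cycle of $G[U+p]$ contains $p$, $w$ and two neighbours of $q$ in $U-w$.
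\item Both $p$ and $q$ are adjacent to $w$, and either $|U|=2$ or $U-w$ is a side of a hinge at $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G-q$ is 2-connected, $G[U+p]$ becomes 2-connected when the edge $pw$ is added. The same holds with $p$ and $q$ exchanged. Assume that (i) fails.

Suppose $G[U+p]$ is 2-connected. By Lemma \ref{tour}(1), the vertex $q$ has exactly two neighbours in $U$, one of which is $w$. Then $G[U+q]$ is 2-connected, so the same conclusion holds for $p$, and (ii) follows.

So assume that neither graph is 2-connected. The blocks of $G[U+p]$ form a chain from $p$ to $w$. The first block $L$ contains all neighbours of $p$ in $U$, and so is 2-connected. Let $c$ be its cut-vertex. As $\{p,c\}$ is not a 2-cut, $L-\{p,c\}$ contains a neighbour of $q$. Let $D$ be the component of $G[U]-c$ containing $w$. It is disjoint from $L$ and contains no neighbour of $p$. Define $c',D'$ in the same way from $G[U+q]$.

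Since $f$ is not a cut-edge of $G-c$, the component $D$ contains a neighbour of $q$. So $D\not\subseteq D'$, which implies $c'\in D$. Similarly $c\in D'$. Now $L-p$ is connected, contains $c$ and avoids $c'$, so it lies in $D'$. This is impossible, because $D'$ contains no neighbour of $q$.
\end{proof}

\subsection{Hinges}

We treat the remaining 2-cuts and hinges together. A \emph{frame} is a triple $(A,a,F)$ with $e(A,a)=3$ which arises in one of two ways:
\begin{enumerate}[label=(F\arabic*)]
\item $\{a,b\}$ is a 2-cut with lobes $A$ and $B$, where $B$ is a cap, and $F$ is the set of edges from $A$ to $b$;
\item $G$ is 3-connected, $(A,a,B)$ is a hinge in which $B$ is a cap, and $F$ is the set of edges from $A$ to $B$.
\end{enumerate}

\begin{lemma}
\label{exists}
Every $2$-cut gives a frame with $|F|\in\{2,3\}$. If $G$ is $3$-connected and has a hinge, then it has a frame.
\end{lemma}

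\begin{proof}
Let $\{a,b\}$ have lobes $A,B$, where $B$ is a cap. By Lemmas \ref{plain} and \ref{disjoint}, each of $a,b$ has two or three edges to $A$. If both have two, then $A$ is a cap and $G$ has type 2. This proves the first assertion.

Now let $G$ be 3-connected, so that all degrees are at most five, and let $(A,a,B)$ be a hinge. We may assume $e(B,a)=2$. By Lemma \ref{cap}, either $B$ is a cap, or $|A|=2$ and $A$ is a cap. So we may choose the hinge with $B$ a cap of maximum size. Suppose $e(A,a)=2$. As $G$ does not have type 2, the set $A$ is not a cap, so $|B|=2$ and $B+a$ is a cap. By Lemma \ref{cap}(1), this cap has a portal $x$. The hinge $(A-x,x,B+a)$ contradicts our choice.
\end{proof}

In a frame, $V\setminus A$ is a hood, and both $A$ and $V\setminus A$ induce connected subgraphs. The cut $\delta(A)$ consists of $F$ and three edges at $a$, which we call \emph{$a$-edges}. The edges of $F$ have distinct ends in $A$. A \emph{leaf} is a vertex of degree one in $G[A]$; it is incident with one $a$-edge and one edge of $F$.

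\begin{lemma}
\label{frame}
Let $(A,a,F)$ be a frame.
\begin{enumerate}[label=(\arabic*)]
\item No wheel lying in $A$ has as its ends two $a$-edges and two edges of $F$, and uses no other edge of $\delta(A)$.
\item For $c\in A$, every component of $G[A]-c$ is incident with an $a$-edge and an edge of $F$.
\item Every cut-edge of $G[A]$ is incident with a leaf.
\item If $G[A]$ has at most one leaf, then the set $Z$ of its other vertices induces a $2$-connected graph.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Observation \ref{build}(e). The $a$-comb comes from a tour of $G[B+b]$ in (F1), and from Lemma \ref{plain}(3) in (F2).

For (2), a component with no edge of $F$ would make $\{a,c\}$ a 2-cut, contrary to Lemma \ref{disjoint} or to 3-connectivity. In (F1), the same argument applies to $a$-edges. In (F2), a component with no $a$-edge meets both edges of $F$ by Lemma \ref{2ec}, and then another component meets neither.

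For (3), suppose a cut-edge $f$ divides $A$ into sets $A_1,A_2$ of size at least two. Each meets at least three edges of $\delta(A)$. So we are in (F1) with $|F|=3$, and $d(A_1)=d(A_2)=4$. By (2), we may assume that $A_1$ has two edges to $a$ and one to $b$, and that $A_2$ has one edge to $a$ and two to $b$. Both sets are caps. As $G$ does not have type 4, we have $ab\in E$. Whether they have size two or three, the caps contain spans $(a,b\mid a,f)$ and $(f,b\mid a,b)$. Join the end $b$ of the first to the end $a$ of the second by the edge $ab$. This gives a wheel with ends $a,a,b,b$ in this order, and with the span in $B$ it contradicts Observation \ref{build}(b).

For (4), the graph $G[Z]$ is 2-edge-connected by (3). Suppose it has a cut-vertex, and let $L$ be an end block with cut-vertex $c$. If there is a leaf, the edge from $Z$ to it can be continued to an $a$-edge or to an edge of $F$, so we let it count as either kind. By (2) and Lemma \ref{2ec}, the graph $L-c$ meets two edges $g,g'$ of $\delta(Z)$, one of each kind. If they can be chosen with distinct ends in $L$, then a cycle through these ends and $c$ gives a span $(c,g\mid c,g')$. Otherwise all edges of $\delta(Z)$ meeting $L-c$ do so at one vertex $x$, and we obtain the same span by applying Lemma \ref{span}(2) to $V(L)\setminus\{c,x\}$. Do this in two end blocks, and join their cut-vertices by two edge-disjoint (possibly trivial) paths. The result contradicts (1).
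\end{proof}

\begin{lemma}
\label{f3}
There is no frame with $|F|=3$.
\end{lemma}

\begin{proof}
Such a frame arises from (F1), and $a,b$ play symmetric roles in it. We have $|A|\ge4$, since $G$ does not have type 2. Three leaves would give a $K_{3,3}$ minor, so there are at most two.

Suppose there is no leaf. By Lemmas \ref{tour}(1) and \ref{frame}(1),(4), the vertices $a,b$ have the same three neighbours $y_1,y_2,y_3$ in $A$. As there is no $K_{3,3}$ minor, each component of $G[A]-\{y_1,y_2,y_3\}$ is adjacent to exactly two of them, and so is the cap of a 2-cut. By Lemmas \ref{plain}(2) and \ref{disjoint}, there is only one such component. Then $G$ has type 2.

Suppose there are two leaves $y,y'$, and let $Z=A\setminus\{y,y'\}$. Lemma \ref{frame}(3) gives $|Z|\ge3$. The four edges of $\delta(Z)$ have distinct ends $a,b,y,y'$ outside $Z$. By Lemmas \ref{cap}(1) and \ref{flex}, they are the ends of a wheel in $Z$. This extends to a wheel contradicting Lemma \ref{frame}(1).

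So there is exactly one leaf $y$. Let $q$ be its neighbour in $Z=A-y$, and recall that $G[Z]$ is 2-connected. Any four of the five edges of $\delta(Z)$ can be continued to two $a$-edges and two edges of $F$. So by Lemmas \ref{tour}(1) and \ref{frame}(1), these five edges have at most three ends in $Z$.

If $q$ is adjacent to both $a$ and $b$, then $Z-q$ is a side of a hinge at $q$, and $a,b,y$ are plain neighbours of $q$. Then $Z$ is a hood by Lemma \ref{plain}(4), and $G$ has type 2. Hence $\delta(Z)$ has exactly three ends in $Z$, incident with two, two and one of its edges. If $q$ is the last of these, then the other two and $y$ are each adjacent to $a$, to $b$, and to the component containing $q$ of the rest of $G[Z]$. This gives a $K_{3,3}$ minor. So by symmetry we may assume
\[
\delta(Z)=\{pa,\ pb,\ qb,\ qy,\ wa\},
\]
where $p,q,w$ are distinct.

We claim that $ab\notin E$. Otherwise take a cycle of $G[Z]$ through $p,q,w$, and a span $(a,b\mid a,b)$ in $B$ with terminals $u,u'$. Link $w$ to $p$ and $q$ along the cycle, and $y$ to $q$ directly. Link $y$ to $p$ and $w$ to $u$ through $a$. Link $y$ to $u$ and $u'$ to $q$ through $b$. Finally link $u'$ to $p$ along $ab$. This is a strong $K_{3,3}$ with sides $\{y,w,u'\}$ and $\{p,q,u\}$. So the claim holds, and it does so for every frame with $|F|=3$. In particular, $B\cup\{a,b,y\}$ is stiff, with tip $q$.

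Let $U=Z\setminus\{p,q\}$. Suppose $\{p,q\}$ is a 2-cut. Then $U$ consists of its cap and the component $D$ of $G[U]$ containing $w$. By Lemmas \ref{plain}(1) and \ref{disjoint}, each of $p,q$ has just one neighbour in $D$, so $D=\{w\}$. Now $\{p,q\}$ gives a frame with $|F|=3$, so $pq\notin E$. Thus $Z$ is stiff, with tip $a$, and $G$ has type 5.

So $\{p,q\}$ is not a 2-cut. Suppose $q$ has only one neighbour in $U$. Then $pq\in E$, and either $U=\{w\}$ or $U$ is a side of a hinge at $p$. Since $a,b,q$ are plain neighbours of $p$, the set $U+p$ is a hood, and $G$ has type 5.

Hence $q$ has at least two neighbours in $U$. It then has two plain ones there, since a neighbour $c\in U$ which is not plain gives a lobe of $\{q,c\}$ inside $U$. A tour of $G-q$ visits both $U$ and $y$, and visits $p$ at most once. So it contains a trail from the edge $aw$ through $G[U]$ to $p$, which meets plain neighbours $t_1,t_2$ of $q$ in this order. Linking $t_1$ to $b$ and $t_2$ to $y$ through $q$ gives a strong $K_{3,3}$ with sides $\{t_1,p,y\}$ and $\{t_2,a,b\}$, a contradiction.
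\end{proof}

\begin{lemma}
\label{nohinge}
$G$ is $3$-connected and has no hinge.
\end{lemma}

\begin{proof}
Otherwise Lemmas \ref{exists} and \ref{f3} give a frame $(A,a,F)$ with $|F|=2$. If $y$ is a leaf, then $A-y$ is a cap by Lemma \ref{cap}, and $G$ has type 2. So $G[A]$ is 2-connected. Lemmas \ref{tour}(1) and \ref{frame}(1) now show that
\begin{itemize}
\item[$(*)$] in every frame, both ends of $F$ in $A$ are neighbours of $a$.
\end{itemize}
Call these ends $p,q$, let $w$ be the third neighbour of $a$ in $A$, and let $U=A\setminus\{p,q\}$.

If $\{p,q\}$ were a 2-cut, then each of $p,q$ would have at least three neighbours in the lobe containing $a$ and $w$, contrary to Lemmas \ref{exists} and \ref{f3}. In particular $G[U]$ is connected. Suppose $p$ has only one neighbour in $U$. Then $pq\in E$, so $q$ has three plain neighbours outside $U$. Either $U=\{w\}$ or $U$ is a side of a hinge at $q$. So $U+q$ is a hood, and $G$ has type 2. Thus $p$, and similarly $q$, has at least two neighbours in $U$.

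Next suppose that $\{p,c\}$ is a 2-cut. Then we are in (F1), $c\in U$, and the cap $C$ of $\{p,c\}$ lies in $U$. By $(*)$, one of $p,c$ has exactly two neighbours in the other lobe, and both are among the three neighbours there of the other vertex. As $b$ is adjacent to $p$ but not to $c$, these neighbours are $a,b,u$ for $p$ and $a,u$ for $c$, for some vertex $u$. So $c=w$. In the same way, a 2-cut containing $q$ would contain $w$, so by Lemma \ref{disjoint} there is none. The set $U\setminus(C\cup\{w,u\})$ has all its neighbours in $\{u,q\}$, and is therefore empty. But now the only possible neighbour of $q$ in $U$ is $w$ if $u=q$, and $u$ otherwise. This contradiction shows that neither $p$ nor $q$ is in a 2-cut.

Apply Lemma \ref{pair} with $R=V\setminus A$. In outcome (i), the cycle is the spine of a wheel. Its teeth are $wa$, the edge of $F$ at $p$, and two paths through $q$ which end with $qa$ and with the edge of $F$ at $q$. This contradicts Lemma \ref{frame}(1). In outcome (ii), the vertices $a,p,q$ are plain neighbours of $w$, so $U$ is a hood by Lemma \ref{plain}(4) or because $|U|=2$. Then $G$ has type 3, with hoods $U$ and $V\setminus A$.
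\end{proof}

\subsection{Finishing the proof}
\label{finish}

\begin{proof}[Proof of the `only if' direction of Theorem \ref{main}]
Our minimum counterexample $G$ is 3-connected, has no hinge, has at least seven vertices, and is not cubic. It is planar by Theorem \ref{wagner}, and its degrees are at most five by Lemma \ref{plain}(1). We first raise its connectivity in two steps.

\begin{enumerate}[label=(\arabic*),leftmargin=7mm,parsep=6pt]
\item There is no partition of $V$ into $U$, $\{p,q\}$, $R$ with $|U|,|R|\ge2$ and $e(U,R)\le1$.

Suppose there is, and assume $|U|\ge3$. By 3-connectivity, there is exactly one edge $f$ between $U$ and $R$, and both sets induce connected graphs. Since there is no hinge, each of $p,q$ has at least two neighbours in each of $U,R$, and outcome (i) of Lemma \ref{pair} holds. A cycle of $G-q$ through all neighbours of $q$ contains a path from $f$ through $R$ to $p$ which meets two neighbours of $q$ in $R$. Now Observation \ref{build}(e) applies with $v=q$, a contradiction.

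\item If $G-\{a,b,c\}$ is disconnected, then it has exactly two components, and one of them is a single vertex.

Three components would give a $K_{3,3}$ minor. Suppose that both components $A,B$ have at least two vertices. By (1), each of $a,b,c$ has at least two neighbours in each of them. Let $K=A+b+c$. A cut-edge of $G[K]$ would lie in $G[A]$ and separate $b$ from $c$. The vertices of $A$ on the side of $b$ would then contradict (1), with the pair $\{a,b\}$. So $G[K]$ is 2-edge-connected.

Neither $b$ nor $c$ is a cut-vertex of $G[K]$. If $G[K]$ has a cut-vertex, then by 3-connectivity each of its end blocks contains exactly one of $b,c$, and also a neighbour of $a$ in $A$ which is not a cut-vertex. So in any case $a$ has two neighbours $z,z'\in A$ which are not cut-vertices of $G[K]$. A tour of $G[K]$ visits each of $b,c,z,z'$ once. A cycle of $G-a$ through all neighbours of $a$ contains a $b$--$c$ path through $B$ which meets two neighbours of $a$ in $B$. Again Observation \ref{build}(e) gives a contradiction.
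\end{enumerate}

Choose a vertex $v$ of degree four if there is one, and of degree five otherwise. In the latter case all degrees are odd, so $|V|\ge8$. Call a neighbour $u$ of $v$ an \emph{ear} if $d(u)=3$ and $N(u)\subseteq N(v)+v$. If there were $d(v)-3$ ears, then the other three neighbours of $v$ would contradict (2). So $v$ has four neighbours which are not ears. Let $C$ be the cycle bounding the face of $G-v$ that contained $v$, and let $u_1,u_2,u_3,u_4$ be these four neighbours in their order on $C$.

Let $G'=G-v+u_1u_3+u_2u_4$. A subdivision of $K_{3,3}$ in $G'$ would give a strong immersion in $G$, so $G'$ has no $K_{3,3}$ minor. By (2), any 2-cut of $G-v$ just separates one neighbour of $v$ from the rest, and consists of the two vertices beside that neighbour on $C$. If the neighbour is some $u_i$, then a new edge reconnects it. So $G'$ is 3-connected, after suppressing the fifth neighbour of $v$ if it exists and has degree two. This graph has at least six vertices, so $G'$ is planar by Theorem \ref{wagner}.

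Let $Q$ be a bridge of $C$ in $G-v$, that is, a chord or a component of $G-v-V(C)$ with its edges to $C$. The cycle $C$ and the two new edges form a subdivision of $K_4$, and in a plane drawing of $G'$ the bridge $Q$ lies in one of its faces. So we may assume that all attachments of $Q$ lie on the arc of $C$ from $u_4$ through $u_1$ to $u_2$. Let $s,t$ be the first and last of them. Let $I$ consist of the vertices of $Q$ not on $C$, and the vertices of this arc strictly between $s$ and $t$. Then $I\ne\emptyset$, as $G$ is simple.

All bridges are drawn on the same side of $C$ in $G-v$, so $\{v,s,t\}$ separates $I$ from $u_3$. The component containing $u_3$ is not a single vertex, since that would force $\{s,t\}=\{u_2,u_4\}$ and make $u_3$ an ear. So by (2), $I$ is a single vertex of degree three. It is adjacent to $v$, and hence lies on $C$. Thus $Q$ is a chord joining the two vertices beside it, and we say that this vertex is \emph{skipped}.

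It follows that $V=V(C)+v$, so $C$ has length at least six. No two consecutive vertices of $C$ are skipped. Two nonconsecutive vertices which are not skipped form, together with $v$, a cut separating the two arcs between them. By (2), one of these arcs has only one internal vertex. Write $C=c_0c_1c_2\ldots$, where $c_0$ is not skipped. If $C$ has length at least seven, then both $c_3$ and $c_4$ must be skipped, which is impossible.

So $C$ has length six and $c_3$ is skipped. Then $c_2,c_4$ are not skipped, and hence $c_5,c_1$ are. Link $c_1$ to $c_4$ and $c_5$ to $c_2$ through $c_0$. This gives a strong $K_{3,3}$ with sides $\{c_1,c_3,c_5\}$ and $\{v,c_2,c_4\}$, so no counterexample exists.
\end{proof}

\subsection{Corollaries and parallel edges}

\subsubsection*{Two consequences of the main theorem}

The first corollary is a convenient sufficient condition. The Octahedron shows that its bound of seven vertices is sharp.

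\begin{corollary}
Let $G$ be a simple well-connected graph with at least seven vertices, in which every $4$-edge-cut with at least two vertices on each side is a matching. Then $G$ has a strong $K_{3,3}$ immersion unless it is planar and cubic.
\end{corollary}

\begin{proof}
A graph of type 2, 3, 4 or 5 with at least seven vertices has a triangular cap or a cap with a portal, and the edges leaving that cap do not form a matching. Lemma \ref{cap}(1) holds for every simple well-connected free graph, so the new cut in a cap-sum of free graphs is not a matching either. Now apply Theorem \ref{main}.
\end{proof}

The graphs with an ordering as in Theorem \ref{dm}(1) have bounded path-width. For strong immersion there is no such linear structure.

\begin{corollary}
\label{pathwidth}
There are simple well-connected free graphs which are not cubic and have arbitrarily large path-width.
\end{corollary}

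\begin{proof}
Let $H$ be a simple graph of type 4 in which $X_1,X_2,X_3$ are triangles and $b$ has $2,1,2$ edges to them. Contracting the three triangles gives a 4-edge-connected graph, so $H$ is well-connected by repeated use of Observation \ref{sound}. Take a copy of $H$ for each node of a complete binary tree. Starting at the root, form the cap-sums of $X_2$ and $X_3$ in each copy with the caps $X_1$ of its two children. Each bijection can be chosen so that the result is simple and the two vertices named $a$ become adjacent. The final graph is free and contains the binary tree as a subgraph.
\end{proof}

\subsubsection*{Branch-width of graphs with parallel edges}

Here graphs need not be simple. The next lemma reduces to maximum degree four, where weak and strong immersions of $K_{3,3}$ coincide.

\begin{lemma}
\label{cube}
A well-connected free graph which is not cubic has no Cube minor.
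\end{lemma}

\begin{proof}
Let $G$ be a counterexample with as few edges as possible, and let $Q\subseteq G$ be a subdivision of the Cube. If $G$ has maximum degree four, then it has no weak $K_{3,3}$ immersion. This contradicts Theorem \ref{dm}(2), since the Cube has branch-width four. So choose a vertex $v$ with $d(v)\ge5$, and an edge $f\notin E(Q)$ incident with it.

Call a set $X$ \emph{small} if $|X|\ge2$, $d_{G-f}(X)\le3$, and $X$ contains at most one branch vertex of $Q$. A small set has $d_G(X)=4$ and induces a connected subgraph. Contracting it preserves a subdivision of the Cube.

Suppose a small set $X$ contains a vertex $z$ of degree at least four. There are four edge-disjoint paths from $z$ which end with the edges of $\delta(X)$. Using them, any strong $K_{3,3}$ immersion in $G.X$ lifts to $G$. So $G.X$ is a smaller counterexample. Hence no small set contains $v$.

Now delete $f$. If its other end has degree two, contract an edge at that end and delete any loop. The resulting graph is 3-edge-connected, and $v$ still has degree at least four. While there is a 3-edge-cut with at least two vertices on each side, contract the side containing at most one branch vertex of $Q$; such a side exists because the Cube is internally 4-edge-connected. Each contracted side corresponds to a small set, and so avoids $v$. Each step produces a topological minor, and so preserves freeness. We end with a smaller counterexample, a contradiction.
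\end{proof}

We need two further results. First, a simple 3-connected planar graph with no Octahedron minor is the pentagonal prism, or is built from copies of $K_4$ by clique-sums of order three; see Ding \cite{ding} and \cite[Theorem 1.5]{jkqy}. Second, a 3-connected planar graph has the same branch-width as its dual \cite{hm,mt}.

\begin{proof}[Proof of Theorem \ref{intro-bw}]
A free cubic graph is planar. So by Lemma \ref{cube}, it is enough to bound the branch-width of a graph with no $K_{3,3}$ minor and no Cube minor. Clique-sums of order at most two preserve the property of having branch-width at most four, so we may assume that the graph is simple and 3-connected. By Theorem \ref{wagner}, it is either $K_5$, which has branch-width four, or planar. In the latter case its dual has no Octahedron minor, and so is the pentagonal prism or has tree-width at most three. Either way the branch-width is at most four.
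\end{proof}

\end{document}
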